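# A short proof of the connectivity trichotomy for Boolean satisfiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite set of Boolean relations, deciding whether the solution graph of a formula is connected is in P, coNP-complete, or PSPACE-complete. We give a short proof of this theorem of Gopalan–Kolaitis–Maneva–Papadimitriou and Schwerdtfeger, with the exact boundaries between the cases. No earlier result about solution graphs is assumed. Both difficult lower bounds come from one object, a *latch*: a bit that can be changed only while it is unlocked.

## 1. The theorem

We regard a relation $R\subseteq\{0,1\}^n$ as a graph in which two tuples are adjacent if they differ in exactly one coordinate. The empty graph counts as connected. We identify a formula with its set of solutions.

Let $\mathcal S$ be a finite set of relations. An *$\mathcal S$-constraint* is an expression $R(\xi_1,\dots,\xi_n)$, where $R\in\mathcal S$ and each $\xi_i$ is a variable or a constant. Variables may repeat. An *$\mathcal S$-formula* is a conjunction of $\mathcal S$-constraints. The problem $\mathrm{Conn}_C(\mathcal S)$ asks whether a given $\mathcal S$-formula is connected.

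A relation is *bijunctive*, *Horn*, *dual Horn* or *affine* if it is defined by, respectively, a 2-CNF formula, a Horn formula, a dual Horn formula, or a linear system over $\mathbb F_2$. It is *IHSB−* if it is defined by unit clauses, implications $x\to y$, and clauses with only negative literals. *IHSB+* is the dual notion. A relation has a property *componentwise* if each of its connected components has it. It is *OR-free* (*NAND-free*) if fixing all but two coordinates never yields $x\vee y$ (respectively $\bar x\vee\bar y$). It has a property *safely* if it has the property and so does every relation obtained from it by identifying variables.

The set $\mathcal S$ is

* *Schaefer* if its members are all bijunctive, all affine, all Horn, or all dual Horn;
* *CPSS* if they are all bijunctive, all affine, all Horn and safely componentwise IHSB−, or all dual Horn and safely componentwise IHSB+;
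* *safely tight* if they are all safely componentwise bijunctive, all safely OR-free, or all safely NAND-free.

**Theorem.** *If $\mathcal S$ is CPSS, then $\mathrm{Conn}_C(\mathcal S)$ is in P. Otherwise, if $\mathcal S$ is safely tight, it is coNP-complete. Otherwise it is PSPACE-complete.*

All reductions are polynomial-time many-one.

### Previous work

Gopalan, Kolaitis, Maneva and Papadimitriou [1] proved a dichotomy between coNP and PSPACE-completeness and conjectured the trichotomy. Makino, Tamaki and Yamamoto [3] found the first coNP-complete Horn case. Schwerdtfeger [2] corrected the boundaries in [1] to account for repeated variables and settled the remaining Horn cases.

The simplest complete proof I know of is [2] together with the parts of [1] that it amends and uses. More recently, Kimura [6] characterized the safely tight classes by partial operations, and Horiyama et al. [7] refined the complexity of connectivity for $k$-Horn formulas. Neither paper sets out to reprove the classification.

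### What is new

The contribution is the proof, which is simpler in four places.

1. **Horn expressibility.** The central lemma of [2] uses a theory of self-implicating sets, a normal form with five rewriting rules, and seven successive transformations. Lemma 5 reads the required substitution off a single edge of the relation.
2. **Expressibility in the PSPACE case.** The proof in [1] constructs a relation in which a distance expands, isolates a path, shortens it to length four, and then expresses 3-clauses. Lemma 7 finds a suitable path directly in the given relation, and the path is used without being shortened.
3. **The initial PSPACE-hard problem.** Lemma 9 uses one formula that treats the transition circuit as a black box. No tape cells, head moves or half-finished transitions have to be analysed.
4. **The polynomial cases.** One closest-pair argument covers all of them and replaces the implication-cycle arguments of [2].

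Several ideas are inherited. From [1] come the coNP certificates, the walk argument of Lemma 1, connectivity-preserving gadgets, the use of 2-clauses to isolate a path, the simulation of a 3-clause by two paths, and the restarting clock. From [2] come the projection algorithm and the cyclic reduction, which appears slightly streamlined in Proposition 6. Holding two vertices of a succinct graph and rewriting them alternately is a familiar device in reconfiguration; see for example [8].

## 2. Preliminaries

Write $v^i$ for $v$ with coordinate $i$ flipped. Operations act on tuples coordinatewise. Exchanging 0 and 1 preserves solution graphs, so we treat only one case from each dual pair.

Besides the Cook–Levin and Savitch theorems, we use two classical facts [4, 5].

* A relation is bijunctive, Horn or dual Horn if and only if it is closed under, respectively, the ternary majority $\mathrm{maj}$, $\wedge$ or $\vee$.
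* (Schaefer's theorem.) Satisfiability of $\mathcal S$-formulas is in P if $\mathcal S$ is Schaefer, and NP-complete otherwise.

It is also well known that $R$ is IHSB− if and only if it is closed under
$$h(a,b,c)=a\wedge(b\vee c).$$
Here is a proof. The operation $h$ preserves each permitted type of clause. Conversely, a nonempty $h$-closed relation $R$ is Horn, since $h(a,b,b)=a\wedge b$. Define $R$ by Horn clauses from which no literal can be deleted without losing validity on $R$. Suppose one of them is $x_1\wedge\dots\wedge x_k\to z$ with $k\ge2$. Choose $a,b,c\in R$ violating the clauses obtained by deleting $z$, $x_1$, $x_2$, respectively. Then $h(a,b,c)$ violates the whole clause, a contradiction.

For $f\in\{\mathrm{maj},h\}$, call $R$ *$f$-stable* if $f(a,b,c)\in R$ whenever $a,b,c$ lie in one component of $R$.

**Lemma 1.**
(a) *$R$ is $f$-stable if and only if each of its components is closed under $f$.*
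(b) *If all members of $\mathcal S$ are safely componentwise bijunctive (respectively IHSB−), then every $\mathcal S$-formula is $\mathrm{maj}$-stable (respectively $h$-stable).*

*Proof.* (a) Let $R$ be stable and let $a,b,c$ lie in one component. Move $b$ to $a$, and then $c$ to $a$, along paths in $R$. The tuple $f(a,b,c)$ stays in $R$, changes in at most one coordinate per step, and ends at $a$. So it started in the component of $a$. The converse is trivial.

(b) A constraint arises by identifying variables and then fixing some of them. The identification is stable by hypothesis. Fixing variables preserves stability because $f(x,x,x)=x$. Conjunction preserves stability because solutions in one component restrict to tuples in one component of each conjunct. ∎

## 3. Upper bounds

**Proposition 2.** *If $\mathcal S$ is CPSS, then $\mathrm{Conn}_C(\mathcal S)$ is in P.*

*Proof.* Let $r\ge2$ bound the arities in $\mathcal S$. Since constants are allowed, Schaefer's theorem lets us compute, in polynomial time, the projections of a formula $\varphi$ onto all sets of at most $r$ variables. Accept if they are all connected. Projections of a connected relation are connected, so it remains to show that an accepted $\varphi$ is connected.

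Put $f=\mathrm{maj}$ in the bijunctive and affine cases, and $f=h$ in the Horn case. Every constraint is $f$-stable. This is clear in the bijunctive case and is Lemma 1 in the Horn case. In the affine case the components are subcubes, because whether a given flip preserves a linear system does not depend on the solution.

The projection of $\varphi$ onto the variables of a constraint is connected, so it lies in one component of that constraint. Hence the whole of $\varphi$ is closed under $f$.

Suppose $\varphi$ is disconnected. Choose $a,b$ in different components at minimum Hamming distance, and let $D$ be the set of coordinates where they differ. Then $|D|\ge2$. No third solution agrees with $a$ and $b$ outside $D$, since it would be closer to both. If $f=h$, this shows that $a\wedge b\in\{a,b\}$, and we may assume $b\le a$.

In either case, for every solution $c$, the solution $f(a,b,c)$ agrees with $c$ on $D$ and with $a$ outside $D$. It is therefore $a$ or $b$, so $c$ agrees on $D$ with $a$ or with $b$. The projection onto any two coordinates of $D$ thus consists of two nonadjacent points, a contradiction. ∎

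**Proposition 3.** *$\mathrm{Conn}_C(\mathcal S)$ is always in PSPACE. It is in coNP if $\mathcal S$ is safely tight.*

*Proof.* For the first claim, test reachability for every pair of solutions using Savitch's theorem. For the second, we give certificates that a formula $\varphi$ is disconnected.

*Safely componentwise bijunctive case.* The certificate is a pair of solutions $a\ne b$ such that no solution adjacent to $a$ is closer to $b$ in Hamming distance. If $\varphi$ is disconnected, a closest pair in different components qualifies. Conversely, suppose $c$ moves along a path from $a$ to $b$. By Lemma 1, $\mathrm{maj}(a,b,c)$ moves from $a$ to $b$ through solutions, and it changes only coordinates where $a$ and $b$ differ. Its first change shows that $(a,b)$ is not a certificate.

*Safely OR-free case.* Call a solution a *local minimum* if no adjacent solution is below it. The certificate is a pair of distinct local minima. Every component contains a local minimum, so we must show that none contains two.

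If a solution $v$ has two distinct lower neighbours $v^i,v^j$ in $\varphi$, then $v^i\wedge v^j$ is a solution. Otherwise a constraint it violates would become OR on fixing all other variables as in $v$.

Now take a walk between two distinct local minima that minimizes the sum of the Hamming weights of its vertices. It starts upwards and ends downwards, so it contains a peak $v^i,v,v^j$. If $i=j$, shorten the walk. If $i\ne j$, replace $v$ by $v^i\wedge v^j$. Either change lowers the sum, a contradiction. ∎

## 4. coNP-hardness

**Lemma 4.** *If $\mathcal S$ is not Schaefer, then $\mathrm{Conn}_C(\mathcal S)$ is coNP-hard.*

*Proof.* Some $R\in\mathcal S$ contains tuples $a,b$ with $a\wedge b\notin R$. Substitute $x$ where $a_i>b_i$, $y$ where $a_i<b_i$, and the common value elsewhere. The resulting constraint allows $10$ and $01$ but not $00$. Dually, some constraint allows $10$ and $01$ but not $11$. Their conjunction is $x\ne y$.

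For new variables $x,y$, the formula $\varphi\wedge(x\ne y)$ consists of two copies of $\varphi$ with no edges between them. It is connected exactly when $\varphi$ is unsatisfiable. Apply Schaefer's theorem. ∎

For $k\ge2$, define the **latch**
$$L_k(u_1,\dots,u_k;p):\qquad u_1\ge u_2\ge\dots\ge u_k\quad\text{and}\quad p\to(u_1=u_k).$$
Its graph is a path on $k+3$ vertices:
$$(0^k;1),\ (0^k;0),\ (10^{k-1};0),\ \dots,\ (1^k;0),\ (1^k;1).\tag{1}$$
The two ends, where $p=1$, are the *locked* states. Up to the order of its arguments, $L_2$ is the relation called $M$ in [2].

**Lemma 5.** *If $R$ is Horn and not componentwise IHSB−, then $L_2$ is a conjunction of two $\{R\}$-constraints.*

*Proof.* View tuples as sets, so that $R$ is closed under intersection. By Lemma 1(a), some component contains $a,b,c$ such that $a\cap U\notin R$, where $U=b\cup c$. On the other hand, $b\cap U=b\in R$. So a path from $b$ to $a$ contains adjacent $s,t\in R$ with
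$$s\cap U\in R,\qquad t\cap U\notin R.$$
If $t\subset s$, then $t\cap U=t\cap(s\cap U)$ would be in $R$. Hence $t=s\cup\{i\}$ for some $i\notin s$. Since $s\cap U\ne t\cap U$, we have $i\in U$. Let $e$ be one of $b,c$ that contains $i$.

Define a constraint $T(u_1,u_2,p)$ by substituting into $R$
$$1\text{ on }s\cap e,\qquad u_1\text{ on }(s\cap U)\setminus e,\qquad u_2\text{ on }s\setminus U,\qquad p\text{ at }i,\qquad 0\text{ outside }t.$$
The six assignments with $u_1\ge u_2$ give the following tuples.

| $u_1u_2p$ | 001 | 000 | 100 | 110 | 111 | 101 |
|---|---|---|---|---|---|---|
| tuple | $t\cap e$ | $s\cap e$ | $s\cap U$ | $s$ | $t$ | $t\cap U$ |
| in $R$? | yes | yes | yes | yes | yes | no |

Thus $L_2=T\wedge(u_1\ge u_2)$. By the same table, $u_1\ge u_2$ is equivalent to $T(u_2,u_1,1)$ if $011\in T$, and to $T(u_1,u_2,u_2)$ if $011\notin T$. ∎

**Proposition 6.** *If $\mathcal S$ is not CPSS, then $\mathrm{Conn}_C(\mathcal S)$ is coNP-hard.*

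*Proof.* By Lemma 4 and duality, we may assume that all members of $\mathcal S$ are Horn and that one is not safely componentwise IHSB−. Identifying variables preserves the Horn property, so Lemma 5 expresses $L_2$ as an $\mathcal S$-formula. We may therefore also use $x\le y$, which is $L_2(y,x;0)$, and $\bar x\vee\bar y$, which is $L_2(x,0;y)$.

Let $\psi$ be a CNF formula with $m\ge1$ clauses $C_j$, indexed by $j\in\mathbb Z/m\mathbb Z$. Introduce a variable $z_\ell$ for each literal $\ell$, a variable $p_j$ for each clause, and a variable $x_{j\ell}$ for each $\ell\in C_j$. Let $\varphi$ be the conjunction of all the conditions
$$\neg z_\ell\vee\neg z_{\bar\ell},\qquad L_2(z_\ell,x_{j\ell};p_j),\qquad x_{j\ell}\le p_{j+1}.$$
The all-zero assignment satisfies $\varphi$. We claim that $\varphi$ is connected exactly when $\psi$ is unsatisfiable.

Given a solution of $\psi$, set $z_\ell$ and $x_{j\ell}$ to the truth value of $\ell$, and set every $p_j=1$. This satisfies $\varphi$. No path from this solution can make a first change to a $p$- or $x$-variable: each $p_{j+1}$ is held at 1 by some $x_{j\ell}=1$, and each $x_{j\ell}$ is locked to $z_\ell$. So zero cannot be reached.

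Now let $\psi$ be unsatisfiable, and take any solution of $\varphi$. The literals with $z_\ell=1$ are consistent, so some clause $C_j$ contains none of them. Then $x_{j\ell}=0$ for all $\ell\in C_j$. We can therefore set to 0, one variable at a time, first $p_{j+1}$, then all $x_{j+1,\ell}$, then $p_{j+2}$, and so on around the cycle. Finally, set each $z_\ell$ to 0. Thus every solution is connected to zero. ∎

## 5. PSPACE-hardness

### Finding a latch

**Lemma 7.** *Suppose $R$ is not componentwise bijunctive. Then, for some $k\ge2$ and some literals $u_1,\dots,u_k,p$ on distinct variables, $L_k(u_1,\dots,u_k;p)$ is a conjunction of one $\{R\}$-constraint and 2-clauses.*

*Proof.* Call a path *straight* if it flips no coordinate twice. We first show that the following statement fails.

> $(*)$ If $v_0,\dots,v_k$ is a straight path in $R$ that does not flip $i$, and $v_0^i,v_k^i\in R$, then $v_j^i\in R$ for all $j$.

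Assume $(*)$. Then every shortest path in $R$ is straight. Otherwise, choose two flips of the same coordinate with as few steps between them as possible, and call this coordinate $i$. They bound a segment $v_0^i,v_0,\dots,v_k,v_k^i$ to which $(*)$ applies, and $v_0^i,v_1^i,\dots,v_k^i$ is a shortcut.

Fix $a,b$ in a component $K$. We show that $\mathrm{maj}(a,b,c)\in K$ for all $c\in K$. This holds for $c=a$, so it suffices to pass from $c$ to a neighbour $c^i\in K$, assuming that $m=\mathrm{maj}(a,b,c)\in K$.

If $a_i=b_i$, the majority does not change. Otherwise it becomes $m^i$, and one of $a,b$, call it $d$, has $d_i\ne c_i=m_i$. Since $m$ agrees with $d$ and $c$ wherever these two agree, a straight path from $d$ to $m$ followed by one from $m$ to $c$ is straight. It flips $i$ exactly once, between $d$ and $m$. The part after this flip contains $m$, and both of its ends remain in $R$ when $i$ is flipped. By $(*)$ we get $m^i\in R$, and hence $m^i\in K$.

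So $(*)$ would make $R$ componentwise bijunctive. Take a shortest counterexample to $(*)$. It has $k\ge2$ and $v_j^i\notin R$ for all $0<j<k$. Substitute distinct variables at coordinate $i$ and at the $k$ flipped coordinates, and fix the other coordinates as in $v_0$. Let $p$ be the literal at coordinate $i$, and $u_j$ the literal at the $j$th flipped coordinate, with signs chosen so that all are false at $v_0$.

The 2-clauses $u_j\ge u_{j+1}$ allow exactly the tuples $v_j$ and $v_j^i$ for $0\le j\le k$. Of these, $R$ keeps exactly $v_0^i,v_0,\dots,v_k,v_k^i$. This is the path (1). ∎

### Simulating clauses

**Lemma 8.** *If $\mathcal S$ is not safely tight, then connectivity of CNF formulas reduces to $\mathrm{Conn}_C(\mathcal S)$.*

*Proof.* By hypothesis, $x\vee y$ and $\bar x\vee\bar y$ are $\mathcal S$-constraints, and hence so are unit clauses. Also, Lemma 7 applies to a relation obtained from a member of $\mathcal S$ by identifying variables. It gives a latch $L_k$ built from an $\mathcal S$-constraint and 2-clauses.

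Delete tautologies and repeated literals, so that the variables within each clause are distinct. A *gadget* for a clause $C$ is a formula $\Gamma(x,w)$, in the variables $x$ of $C$ and new variables $w$, whose fibres $W(a)=\{w:\Gamma(a,w)\}$ have three properties:

1. $W(a)$ is nonempty exactly when $a$ satisfies $C$;
2. $W(a)$ is connected;
3. $W(a)$ can only grow when a literal of $C$ changes from false to true.

Replacing a conjunct $C$ of any formula by a gadget induces a bijection between components. Indeed, each old solution is replaced by a nonempty connected fibre. Fibres over adjacent solutions are nested, and so are joined by an edge. Fibres over nonadjacent solutions are not joined.

We need two gadgets. Property 3 is evident for both.

*Splitting.* A clause $C'\vee C''$ has the gadget $(C'\vee w)\wedge(\bar w\vee C'')$. Property 1 is clear, and every subset of $\{0,1\}$ is connected.

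*Two latches.* A clause $\alpha\vee\beta\vee\gamma$ has the following gadget, which uses two copies of the latch on new variables:
$$\begin{aligned}&L_k(u;p)\wedge(\bar u_k\vee\alpha)\wedge(u_1\vee\beta)\\ {}\wedge{}\;&L_k(v;q)\wedge(\bar v_k\vee\alpha)\wedge(v_1\vee\gamma)\\ {}\wedge{}\;&(p\vee q).\end{aligned}$$
Fix the values of $\alpha,\beta,\gamma$. The first line defines the path (1), with its last two vertices removed if $\alpha=0$ and its first two removed if $\beta=0$. Since $k\ge2$, this is a nonempty path $X$. The second line likewise defines a nonempty path $Y$.

By the third line, the fibre is the union of the *rows* $\{e\}\times Y$, for locked $e\in X$, and the *columns* $X\times\{e'\}$, for locked $e'\in Y$. There are $\alpha+\beta$ rows and $\alpha+\gamma$ columns, which gives property 1. Each row and each column is connected, and every row meets every column. If $\alpha=1$, there is at least one of each. If $\alpha=0$, there is at most one of each. In both cases the union is connected.

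Now split long clauses until all clauses have at most three literals. Replace each 3-clause by two latches. Finally, split each mixed 2-clause $x\vee\bar y$, including those inside the latches, into $(x\vee w)\wedge(\bar w\vee\bar y)$. The result is an $\mathcal S$-formula of linear size. ∎

### Simulating a machine

**Lemma 9.** *Connectivity of CNF formulas is PSPACE-hard.*

*Proof.* Fix a deterministic polynomial-space machine and an input. Encode configurations by $m$-bit strings, with $m$ polynomial in the input length. Let $c_0$ be the initial configuration, and assume there is a unique accepting configuration $c_*$. Let $N$ be the successor map, taken to be the identity on halting configurations and invalid strings. The machine accepts exactly when $N^t(c_0)=c_*$ for some $t<2^m$.

Add an $m$-bit clock $t$ and define
$$F(c,t)=\begin{cases}(c_*,0)&\text{if }c=c_*,\\ (c_0,0)&\text{if }c\ne c_*\text{ and }t=2^m-1,\\ (N(c),t+1)&\text{otherwise.}\end{cases}$$
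Let $H$ be the undirected graph on $\{0,1\}^{2m}$ with edges $\{a,F(a)\}$. Every orbit of $F$ reaches $(c_0,0)$ or the fixed point $(c_*,0)$. If the machine accepts, every orbit therefore reaches the fixed point, and $H$ is connected. If it does not accept, the orbit of $(c_0,0)$ never reaches the fixed point. Reaching it is invariant along edges, so $H$ is then disconnected.

By the Cook–Levin construction, we can compute in polynomial time a CNF formula $\Phi$ such that
$$\exists z\,\Phi(x,y,z)\iff y\in\{x,F(x)\}.$$
With new tuples of variables $x',y'$ and new bits $p,q$, consider
$$(p\vee q)\ \wedge\ (p\to x=x')\ \wedge\ (q\to y=y')\ \wedge\ \big((p\wedge q)\to\Phi(x,y,z)\big).\tag{2}$$
To write this in CNF, use two 3-clauses for each conditional equality of bits, and add $\bar p\vee\bar q$ to each clause of $\Phi$.

Let $A_a$ be the set of solutions with $p=1$ and $x=a$. Let $B_b$ be the set of solutions with $q=1$ and $y=b$. These sets cover all solutions, and they have the following properties.

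* *Each is nonempty and connected.* In $A_a$ we can always set $q=0$, after which $y,y',z$ are unconstrained. The same argument applies to $B_b$.
* *Every edge lies within one of them.* An edge flips only one variable, so one of $p,q$, say $p$, equals 1 at both ends. Then $x=x'$ at both ends, so $x$ does not change.
* *$A_a$ meets $B_b$ exactly when $b\in\{a,F(a)\}$*, and there are no other intersections.

Hence the components of (2) correspond to those of the intersection graph of these sets. Contracting each edge $A_aB_a$ of the intersection graph gives $H$, up to loops and parallel edges. So (2) is connected exactly when the machine accepts. ∎

## 6. Conclusion

**Proof of the Theorem.** If $\mathcal S$ is CPSS, apply Proposition 2. If it is safely tight but not CPSS, apply Propositions 3 and 6. If it is not safely tight, apply Proposition 3 and Lemmas 8 and 9. ∎

The accompanying dichotomies of [1, 2], for $st$-connectivity and for the diameter, follow from the same arguments.

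**Corollary.** *If $\mathcal S$ is safely tight, then deciding whether two given solutions of an $\mathcal S$-formula are connected is in P, and components of $n$-variable formulas have diameter at most $2n$. Otherwise this problem is PSPACE-complete, and the diameter can be $2^{\Omega(n)}$.*

*Proof.* In the first case of the proof of Proposition 3, moving greedily from $a$ towards $b$ succeeds exactly when they are connected, and takes at most $n$ steps. In the second case, greedy descent reaches the unique local minimum of a component in at most $n$ steps. This proves the claims for safely tight sets.

Otherwise, take solutions of (2) with $q=0$ in $A_{(c_0,0)}$ and in $A_{(c_*,0)}$, and extend them through the gadgets of Lemma 8. They are connected exactly when the machine accepts. Membership in PSPACE again follows from Savitch's theorem.

For the diameter, use (2) with $F(a)=\min(a+1,2^m-1)$ on $m$-bit integers. Here $\Phi$ can be taken of size $O(m)$. The intersection graph is the path $B_0,A_0,B_1,A_1,\dots$, so the solution graph is connected and has diameter $\Omega(2^m)$. The gadgets add $O(m)$ variables. They do not decrease distances, since every new path projects to an old walk. ∎
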